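\documentclass{amsart}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{cor}[THM]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\da}{\searrow}
\newcommand{\Lap}{\Delta}
\newcommand{\Hess}{\nabla^{2}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp blow-up rates at the cut locus]{Sharp blow-up rates for the logarithmic Hessian\\ of the heat kernel at the cut locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_t$ be the heat kernel of a compact Riemannian manifold of dimension $n$, and let $E_t=-t\log p_t$. We prove that the Hessian of $E_t(x,\cdot)$ blows up at least as fast as $t^{-1/2}$ at every cut point of $x$. This rate is optimal, and it improves the rate $t^{-1/(2n)}$ of Neel and Sacchelli. We also find the optimal rate that holds uniformly over the cut locus: it is $t^{-1/2}$ for $n\leq3$, but $t^{-2/(n+1)}$ for $n\geq4$. Combining these estimates with a sharp upper bound off the cut locus, we recover the cut locus from the heat kernel at a single time $t$, to within Hausdorff distance $O(\sqrt t)$. The pointwise rate extends to sub-Riemannian manifolds when the minimizing geodesics are strongly normal.
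\end{abstract}


\maketitle

\section{Introduction}

Our setting is a smooth Riemannian manifold $M$ which is compact, connected, and of dimension $n\geq2$. We write $\dist$ for the distance, $E=\frac12\dist^2$ for the energy function, $\Cut(x)$ for the cut locus of $x$, and $p_t(x,y)$ for the heat kernel of $\frac12\Lap$. As in \cite{Neel}, we put
\[
E_t(x,y)=-t\log p_t(x,y).
\]
Spatial derivatives always act on the second variable.

By Varadhan's theorem, $E_t$ is a smooth approximation to $E$ for small $t$. Malliavin and Stroock \cite{MS} showed that the Hessians converge as well when $y\notin\Cut(x)$. Neel \cite{Neel} (see also \cite{NeelStroock}) proved the converse: if $y\in\Cut(x)$, then $\limsup_{t\da0}\|\Hess E_t(x,y)\|=\infty$, and the upper limit is a limit when $M$ is real-analytic. Neel and Sacchelli \cite[Section 5.2]{NS} removed the analyticity assumption, extended the result to sub-Riemannian manifolds, and showed that the blow-up is at least as fast as $t^{-1/(2n)}$. This is the best general lower bound known to us. It is far from the slowest rate in the cases computed in \cite{Neel}, which is $t^{-1/2}$. Moreover, both results concern a fixed pair of points, so they do not say how much of the cut locus is visible at a given time.

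We settle both matters. First, we show in Theorem~\ref{THM:Point} that
\[
\liminf_{t\da0}\,\sqrt t\,\bigl(-\Lap E_t(x,y)\bigr)\geq c>0\qquad\text{whenever }y\in\Cut(x),
\]
with $c$ depending only on $M$. Thus the Hessian either converges or grows at least like $t^{-1/2}$. It is natural to expect that $-\Lap E_t\geq ct^{-1/2}$ then holds at all cut points simultaneously once $t$ is small. This is true for $n\leq3$ and false for $n\geq4$. The correct statement, given in Theorem~\ref{THM:Uniform}, is
\[
\inf_{x\in M,\ y\in\Cut(x)}\bigl(-\Lap E_t(x,y)\bigr)\geq c\,t^{-\min\{\frac12,\frac2{n+1}\}} .
\]
The rate $t^{-1/2}$ does become uniform if $y$ is allowed to move by $t^{3/4}$ (Theorem~\ref{THM:Near}). Together with an upper bound in terms of the distance to the cut locus (Theorem~\ref{THM:Upper}), this shows that a superlevel set of $-\Lap E_t(x,\cdot)$ lies within Hausdorff distance $O(\sqrt t)$ of $\Cut(x)$ (Corollary~\ref{Cor:Hausdorff}). Theorem~\ref{THM:SR} gives the pointwise rate on sub-Riemannian manifolds. Theorem~\ref{THM:Examples} shows that the pointwise exponent, the uniform exponent, and the upper bound are all sharp in every dimension.

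Our starting point is Neel's formula for $\Hess E_t$ as a covariance of the midpoint of the Brownian bridge, which rests on a method of Molchanov \cite{Molchanov}. Bounding this covariance from below by comparing volumes is also an idea from \cite{Neel,NS}, and the role of the scale $t^{1/4}$ at a conjugate geodesic is familiar from \cite{BBN}. The new ingredient is a two-point inequality (Lemma~\ref{Lem:Phase}) which allows the volumes to be compared one eigendirection at a time, with uniform constants. It uses non-negativity and a bound on fourth derivatives to control cubic terms, in the spirit of Fefferman and Phong \cite{FP}. For the corresponding singular behavior of the distance function itself, see \cite{CMS,Generau}. A different approximation of the cut locus, by a variational inequality, is studied in \cite{GOV}.

\section{The Hessian as a covariance}\label{Sec:Cov}

The letters $c$, $C$, and $t_0$ denote positive constants which depend only on $M$ and may change from line to line. The same applies to the constants implicit in $O(\cdot)$ and $\asymp$. We always assume $0<t\leq t_0\leq1$. Balls are closed.

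\subsection{Preliminary results}

Let $C_M$ be the set of pairs $(x,y)$ with $y\in\Cut(x)$. We use three known facts, all of which are collected in \cite[Section 2.1]{Neel}.

\begin{itemize}
\item[(H1)] $E_t\to E$ uniformly on $M\times M$ (Varadhan).
\item[(H2)] On each compact subset of $(M\times M)\setminus C_M$, the function $t^{n/2}e^{E/t}p_t$ is bounded above and below by positive constants, and we have $\nabla E_t=\nabla E+O(t)$ and $\Hess E_t=\Hess E+O(t)$. This comes from the Minakshisundaram--Pleijel expansion and its derivatives \cite{BGV}.
\item[(H3)] On all of $M\times M$, we have $|\nabla E_t|\leq C$ and $\|\Hess E_t\|\leq C/t$ \cite{ST}.
\end{itemize}

Let $d_0$ be half the injectivity radius of $M$. By (H2), $\Hess E_t$ is bounded on the pairs at distance at most $d_0$. We may therefore concentrate on pairs with $d=\dist(x,y)\geq d_0$, which include all of $C_M$.

The multiplicity of a minimal geodesic is the dimension of the space of Jacobi fields along it that vanish at both ends. We fix an integer $k$ with $1\leq k\leq n-1$ such that every minimal geodesic of $M$ has multiplicity at most $k$. The choice $k=n-1$ is always allowed.

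\subsection{The phase}

Define
\[
g(z)=g_{x,y}(z)=\dist(x,z)^2+\dist(z,y)^2-\tfrac12d^2 .
\]
This function is non-negative, and its zeros are the midpoints of the minimal geodesics from $x$ to $y$. We use normal coordinates $\xi=\exp_y^{-1}(z)\in T_yM\cong\R^n$ on $M\setminus\Cut(y)$ and regard $g$ as a function of $\xi$.

\begin{Lemma}\label{Lem:Setup}
For each sufficiently small $\epsilon_0>0$ there is an $r_0>0$ such that the following hold for all pairs with $d\geq d_0$, where $U=\{\xi:g(\xi)<\epsilon_0\}$.
\begin{itemize}
\item[(i)] On the $r_0$-neighborhood of $U$, the function $g$ is smooth and its derivatives of order at most four are bounded by $C$. If $a$ is a zero of $g$, then $B(a,r_0)\subset U$.
\item[(ii)] The nullity of $\Hess g$ at a zero is the multiplicity of the corresponding geodesic. Hence $y\in\Cut(x)$ if and only if $g$ has at least two zeros or has a degenerate zero.
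\item[(iii)] At each point of $U$, we have $\Hess g\geq c$ on some subspace of codimension $k$.
\end{itemize}
\end{Lemma}

\emph{Proof.} Let $K_\epsilon$ be the compact set of triples $(x,y,z)$ with $\dist(x,y)\geq d_0$ and $g_{x,y}(z)\leq\epsilon$. These sets decrease to $K_0$ as $\epsilon\da0$. On $K_0$, we have $z\neq y$, and neither $(x,z)$ nor $(z,y)$ lies in $C_M$. The same is therefore true on $K_{2\epsilon_0}$ for small $\epsilon_0$, and (i) follows by compactness.

At a midpoint, $\Hess g(V,V)$ is a positive multiple of the index form of the broken Jacobi field which vanishes at the ends and equals $V$ at the midpoint. The index form of a minimal geodesic is non-negative, and its null space consists of the unbroken Jacobi fields. This gives (ii). Finally, the $(k+1)$-st smallest eigenvalue of $\Hess g$ in our coordinates is a continuous function of $(x,y,z)$ which is positive on $K_0$. It is therefore bounded below on $K_{\epsilon_0}$ for small $\epsilon_0$. $\Box$

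\subsection{The Hessian}

The midpoint of the Brownian bridge has the law
\[
\nu_t(dz)=\frac{p_{t/2}(x,z)\,p_{t/2}(z,y)}{p_t(x,y)}\,dz .
\]
Let $\mu_t$ be the law of $\xi$ under $\nu_t$, conditioned on $\xi\in U$. Let $m$ be its mean, and set
\[
\sigma_p=\bigl(\E^{\mu_t}|\xi-m|^p\bigr)^{1/p},\qquad\sigma=\sigma_2,\qquad Z=\int_Ue^{-g/t}\,d\xi .
\]
The next lemma is Neel's formula \cite[Sections 2 and 3.1]{Neel}. We include the proof because we need uniformity in both points.

\begin{Lemma}\label{Lem:Cov}
Uniformly over pairs with $d\geq d_0$, we have $\nu_t(\exp_yU)\geq1-Ce^{-c/t}$,
\begin{equation}\label{Eqn:Density}
\frac{d\mu_t}{d\xi}\asymp\frac{e^{-g/t}}{Z}\quad\text{on }U,
\end{equation}
and
\begin{equation}\label{Eqn:Cov}
\Hess E_t(x,y)=-\frac4t\Cov^{\mu_t}(\xi)+O(1),\qquad-\Lap E_t(x,y)=\frac{4\sigma^2}{t}+O(1).
\end{equation}
\end{Lemma}

\emph{Proof.} By (H1), the density of $\nu_t$ is $\exp[-(g+o(1))/t]$ uniformly, which gives the first claim. Applying (H2) on $K_{\epsilon_0}$ gives \eqref{Eqn:Density}. Differentiating the Chapman--Kolmogorov equation twice yields
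\[
\Hess E_t(x,y)=2\,\E^{\nu_t}\bigl[\Hess E_{t/2}(z,y)\bigr]-\frac4t\Cov^{\nu_t}\bigl(\nabla E_{t/2}(z,y)\bigr).
\]
By (H3), replacing $\nu_t$ with $\mu_t$ costs an exponentially small error. On $U$, (H2) gives $\Hess E_{t/2}(z,y)=O(1)$ and $\nabla E_{t/2}(z,y)=-\xi+O(t)$. This proves \eqref{Eqn:Cov}. $\Box$

\medskip

In particular, $\Hess E_t\leq C$ on $M\times M$, and so
\begin{equation}\label{Eqn:Trace}
\|\Hess E_t\|-C\leq-\Lap E_t\leq n\|\Hess E_t\| .
\end{equation}
Thus it makes no difference whether blow-up is measured by the Hessian or by the Laplacian.

\section{Laplace integrals with a non-negative phase}

In this section, $a$ is a zero of $g$ and $Q(u)=\Hess g(a)(u,u)$. The eigenvalues of $Q$ are $0\leq\lambda_1\leq\cdots\leq\lambda_n\leq C$, with orthonormal eigenvectors $e_1,\dots,e_n$.

\subsection{The phase near a zero}

\begin{Lemma}\label{Lem:Phase}
If $|u|\leq r_0/2$, then
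\begin{equation}\label{Eqn:OnePoint}
\tfrac14Q(u)-C|u|^4\leq g(a+u)\leq Q(u)+C|u|^4 .
\end{equation}
If $|u|,|u'|\leq\delta\leq r_0/4$, then
\begin{equation}\label{Eqn:TwoPoint}
Q(u-u')\leq24\bigl(g(a+u)+g(a+u')\bigr)+C\delta^2|u-u'|^2 .
\end{equation}
\end{Lemma}

\emph{Proof.} Write $g(a+u)=\frac12Q(u)+T(u)+R(u)$. Here $T(u)=T(u,u,u)$ for a symmetric trilinear form $T$, while $|R(u)|\leq C|u|^4$ and $\|\Hess R(u)\|\leq C|u|^2$. The two inequalities $g(a\pm2u)\geq0$ give
\begin{equation}\label{Eqn:Cubic}
|T(u)|\leq\tfrac14Q(u)+C|u|^4\qquad\text{for }|u|\leq r_0/2,
\end{equation}
and \eqref{Eqn:OnePoint} follows.

For \eqref{Eqn:TwoPoint}, assume $u\neq u'$, and put $w=(u+u')/2$, $v=(u-u')/2$, and $G=g(a+u)+g(a+u')$. Since $g(a+w)\geq0$,
\begin{equation}\label{Eqn:SecondDiff}
G\geq G-2g(a+w)\geq Q(v)+6T(w,v,v)-C\delta^2|v|^2 .
\end{equation}
Let $s=\delta/|v|\geq1$. We have $6s^2T(w,v,v)=T(w+sv)+T(w-sv)-2T(w)$, and all three arguments have length at most $2\delta$. Hence \eqref{Eqn:Cubic} gives
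\[
6s^2|T(w,v,v)|\leq Q(w)+\tfrac12s^2Q(v)+C\delta^4 .
\]
By convexity of $Q$ and \eqref{Eqn:OnePoint}, we have $Q(w)\leq2G+C\delta^4$. Dividing by $s^2$, we obtain
\[
6|T(w,v,v)|\leq2G+\tfrac12Q(v)+C\delta^2|v|^2 .
\]
Inserting this in \eqref{Eqn:SecondDiff} gives $Q(v)\leq6G+C\delta^2|v|^2$, which is \eqref{Eqn:TwoPoint}. $\Box$

\medskip

If $b\neq a$ is another zero of $g$, then
\begin{equation}\label{Eqn:SmallEig}
\lambda_1\leq C|a-b|^2 .
\end{equation}
This follows from \eqref{Eqn:OnePoint} with $u=b-a$ when $|a-b|\leq r_0/2$, and it is trivial otherwise. We now fix a constant $\Lambda\geq1$ which is at least four times the constants $C$ in \eqref{Eqn:TwoPoint} and \eqref{Eqn:SmallEig}.

\subsection{The mass of a small ball}

To the zero $a$ we attach the box
\[
P_a=\Bigl\{a+\sum_is_ie_i:|s_i|\leq\ell_i\Bigr\},\qquad\ell_i=\Bigl(\frac{t}{\lambda_i+\sqrt t}\Bigr)^{1/2}.
\]
Note that $c\sqrt t\leq\ell_i\leq t^{1/4}$. By \eqref{Eqn:OnePoint}, we have $g\leq Ct$ on $P_a$. Writing $|A|$ for Lebesgue measure, we conclude that
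\begin{equation}\label{Eqn:Box}
\mu_t(A)\geq c\,\frac{|A|}{Z}\quad\text{for }A\subset P_a,\qquad Z\geq c|P_a|\geq ct^{n/2}.
\end{equation}

Upper bounds will come from slicing. Let $D$ be a ball of radius $r$ on which $g$ is defined, and let $\widetilde Q$ be a positive definite quadratic form on a subspace $V$ of codimension $j$. Suppose that $\widetilde Q(\xi-\xi')\leq g(\xi)+g(\xi')$ whenever $\xi,\xi'\in D$ and $\xi-\xi'\in V$. On each slice of $D$ parallel to $V$, take $\xi'$ to be a minimum point of $g$. Then $g(\xi)\geq\frac12\widetilde Q(\xi-\xi')$ on that slice, and so
\begin{equation}\label{Eqn:Slice}
\int_De^{-g/t}\,d\xi\leq Cr^j\,t^{(n-j)/2}(\det\widetilde Q)^{-1/2}.
\end{equation}

\begin{Lemma}\label{Lem:Ball}
Let $t^{1/4}\leq\delta\leq r_0/4$, and let $j$ be the number of eigenvalues of $Q$ that are at most $\Lambda\delta^2$. Then every ball $D\subset B(a,\delta)$ of radius $r$ satisfies
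\[
\mu_t(D)\leq C\,\frac{|P_a|}{Z}\prod_{i\leq j}\frac r{\ell_i}.
\]
\end{Lemma}

\emph{Proof.} Let $V$ be the span of the $e_i$ with $i>j$. If $u-u'\in V$, then the last term of \eqref{Eqn:TwoPoint} is at most $\frac12Q(u-u')$. Thus \eqref{Eqn:Slice} applies with $\widetilde Q=Q/48$. For $i>j$ we have $\lambda_i\geq\sqrt t$, so $(t/\lambda_i)^{1/2}\leq\sqrt2\,\ell_i$. The lemma now follows from \eqref{Eqn:Density}. $\Box$

\subsection{Moments at a cut point}

The next estimate is the source of our uniform results.

\begin{Lemma}\label{Lem:Moments}
For every $p\geq1$ there is a $c_p>0$ such that, for all $(x,y)\in C_M$ and $t\leq t_0$,
\[
\sigma_p\geq c_p\min\Bigl\{t^{\frac14},\ t^{\frac{k}{2(k+p)}}\Bigr\}.
\]
\end{Lemma}

\emph{Proof.} Let $r=2\sigma_p$ and $D=B(m,r)$, so that $\mu_t(D)\geq\frac12$. We may assume $r\leq t^{1/4}$. By Lemma~\ref{Lem:Setup}(ii), we can choose zeros $a$ and $b$ of $g$ which are either distinct, or equal and degenerate. Label them so that $|a-m|\geq|b-m|$, and put
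\[
\delta=|a-m|+t^{1/4}.
\]
Then $t^{1/4}\leq\delta\leq C$, $D\subset B(a,\delta)$, and $|a-b|\leq2\delta$. In both cases $\lambda_1\leq\Lambda\delta^2$, by \eqref{Eqn:SmallEig}.

We first claim that at least half of $P_a$ lies at distance $c\delta$ or more from $m$. If $|a-m|\geq t^{1/4}$, this holds for the half on which $\ip{\xi-a}{a-m}\geq0$. Otherwise $\delta\leq2t^{1/4}$, so $\lambda_1\leq C\sqrt t$ and $\ell_1\geq c\delta$. In that case, the claim holds because the slab $|\ip{\xi-m}{e_1}|<\ell_1/2$ covers at most half of $P_a$. By \eqref{Eqn:Box}, the claim implies
\begin{equation}\label{Eqn:Far}
\sigma_p^p\geq c_p\,\delta^p\,\frac{|P_a|}{Z}.
\end{equation}

Next we show that, for some $j$ with $1\leq j\leq k$,
\begin{equation}\label{Eqn:Bulk}
\frac12\leq\mu_t(D)\leq C\Bigl(\frac{\delta r}{\sqrt t}\Bigr)^{j}\frac{|P_a|}{Z}.
\end{equation}
By Lemma~\ref{Lem:Setup}(iii), there is a constant $\delta_0\in(0,r_0/4]$ such that $\Lambda\delta_0^2<\lambda_{k+1}$ at every zero. If $\delta\leq\delta_0$, we apply Lemma~\ref{Lem:Ball}. The integer $j$ there satisfies $1\leq j\leq k$, and $\ell_i\geq c\sqrt t/\delta$ for $i\leq j$. This gives \eqref{Eqn:Bulk}.

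Suppose instead that $\delta>\delta_0$. The ball $D$ meets $U$ and has radius at most $t_0^{1/4}$. By Lemma~\ref{Lem:Setup}(i) and (iii), there is a single subspace $V$ of codimension $k$ on which $\Hess g\geq c$ throughout $D$. If $\xi,\xi'\in D$ and $\xi-\xi'\in V$, then
\[
g(\xi)+g(\xi')\geq2g\Bigl(\frac{\xi+\xi'}2\Bigr)+c|\xi-\xi'|^2\geq c|\xi-\xi'|^2 .
\]
Hence \eqref{Eqn:Slice} gives $\mu_t(D)\leq Cr^kt^{(n-k)/2}/Z$. Since $|P_a|\geq ct^{n/2}$ and $\delta>\delta_0$, this is \eqref{Eqn:Bulk} with $j=k$.

Eliminating $|P_a|/Z$ between \eqref{Eqn:Far} and \eqref{Eqn:Bulk}, we find that
\[
\sigma_p^{p+j}\geq c_p\,\delta^{p-j}\,t^{j/2}.
\]
If $j\leq p$, we use $\delta\geq t^{1/4}$ to get $\sigma_p\geq c_pt^{1/4}$. If $j>p$, we use $\delta\leq C$ to get $\sigma_p\geq c_pt^{j/(2(j+p))}\geq c_pt^{k/(2(k+p))}$. $\Box$

\section{The rate of blow-up}

\subsection{The results}

We begin with a fixed pair of points. Recall that $\Hess E_t(x,y)$ converges to $\Hess E(x,y)$ when $y\notin\Cut(x)$.

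\begin{THM}\label{THM:Point}
Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq2$. There is a $c>0$ such that, for all $x\in M$ and $y\in\Cut(x)$,
\[
\liminf_{t\da0}\,\sqrt t\,\bigl(-\Lap E_t(x,y)\bigr)\geq c .
\]
Consequently, $y\in\Cut(x)$ if and only if $\liminf_{t\da0}\sqrt t\,\|\Hess E_t(x,y)\|>0$.
\end{THM}

Although $c$ does not depend on the points, the time at which the bound takes effect does. If we ask for a single time, the multiplicity enters.

\begin{THM}\label{THM:Uniform}
Let $M$ be as above, and suppose that every minimal geodesic has multiplicity at most $k$, where $1\leq k\leq n-1$. There are $c,t_0>0$ such that
\[
-\Lap E_t(x,y)\geq c\,t^{-\min\{\frac12,\frac2{k+2}\}}\qquad\text{for all }(x,y)\in C_M\text{ and }t\leq t_0 .
\]
In particular, this holds on every $M$ with the exponent $\min\{\frac12,\frac2{n+1}\}$.
\end{THM}

The loss for $k\geq3$ disappears after a small displacement of $y$.

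\begin{THM}\label{THM:Near}
Let $M$ be as above. There are $c,t_0>0$ such that, for all $(x,y)\in C_M$ and $t\leq t_0$, some point $y'$ with $\dist(y,y')\leq t^{3/4}$ satisfies
\[
-\Lap E_t(x,y')\geq c\,t^{-1/2}.
\]
\end{THM}

In the opposite direction, the Hessian can be large only near the cut locus.

\begin{THM}\label{THM:Upper}
Let $M$ be as above. There are $C,t_0>0$ such that, if $\rho=\dist(y,\Cut(x))>0$ and $t\leq t_0$, then
\[
\|\Hess E_t(x,y)\|\leq\frac C\rho\log\Bigl(2+\frac t{\rho^2}\Bigr).
\]
\end{THM}

\begin{cor}\label{Cor:Hausdorff}
Let $M$ be as above. There are $c,C,t_0>0$ such that, for all $x\in M$, $t\leq t_0$, and $0<\eta\leq c$, the Hausdorff distance between $\Cut(x)$ and
\[
\bigl\{y\in M:-\Lap E_t(x,y)\geq\eta\,t^{-1/2}\bigr\}
\]
is at most $C\sqrt t/\eta$.
\end{cor}

\subsection{The proofs}

\emph{Proof of Theorem~\ref{THM:Point}.} By \eqref{Eqn:Cov} and \eqref{Eqn:Trace}, it is enough to show that $\liminf_{t\da0}\sigma/t^{1/4}\geq c$. We work along a sequence of times that realizes this lower limit, and we may assume that $r=2\sigma\leq t^{1/4}$ along it. Since $Z\geq ct^{n/2}$, the measures $\mu_t$ concentrate on the zero set of $g$. Since also $\sigma\to0$, we can pass to a subsequence along which $\mu_t$ converges to the point mass at a zero $a$.

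Put $\delta=|a-m|+t^{1/4}$, so that $\delta\to0$. We apply Lemma~\ref{Lem:Ball} to $D=B(m,r)$. Far enough along the sequence, the integer $j$ in that lemma is exactly the nullity of $Q$, and then $\ell_i=t^{1/4}$ for $i\leq j$. Thus
\begin{equation}\label{Eqn:Point}
\frac12\leq\mu_t(D)\leq C\,\frac{|P_a|}{Z}\Bigl(\frac r{t^{1/4}}\Bigr)^{j}.
\end{equation}
If $j\geq1$, then $|P_a|\leq CZ$ gives $r\geq ct^{1/4}$, as required.

It remains to exclude $j=0$. In that case, \eqref{Eqn:Point} gives $Z\leq Ct^{n/2}(\det Q)^{-1/2}$. Since $a$ is non-degenerate and $y\in\Cut(x)$, there is another zero $b$. By \eqref{Eqn:Box}, we have $\mu_t(P_b)\geq c(\det Q)^{1/2}$. But $P_b$ shrinks to $b$, and this contradicts the convergence of $\mu_t$ to the point mass at $a$. $\Box$

\medskip

\emph{Proof of Theorem~\ref{THM:Uniform}.} Lemma~\ref{Lem:Moments} with $p=2$ gives $\sigma^2\geq c\min\{t^{1/2},t^{k/(k+2)}\}$. Now apply \eqref{Eqn:Cov} and decrease $t_0$ to absorb the error term. $\Box$

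\medskip

\emph{Proof of Theorem~\ref{THM:Near}.} Let $p=2k$. By Lemma~\ref{Lem:Moments}, we have $\sigma_p\geq ct^{1/4}$. Hence there is a unit vector $e\in T_yM$ such that the random variable $X=2t^{-1/4}\ip\xi e$ satisfies
\[
\E^{\mu_t}\bigl[(X-\E^{\mu_t}X)^p\bigr]\geq c .
\]
Let $X'$ be an independent copy of $X$. Jensen's inequality gives
\[
\E^{\mu_t}[e^{X}]\;\E^{\mu_t}[e^{-X}]=\E\cosh(X-X')\geq\E^{\mu_t}\cosh(X-\E^{\mu_t}X)\geq1+c .
\]

Put $s=t^{3/4}$ and $y_\pm=\exp_y(\pm se)$. For $z=\exp_y\xi$ with $\xi\in U$, it follows from (H2) that
\[
E_{t/2}(z,y_\pm)=E_{t/2}(z,y)\mp s\ip\xi e+O(st+s^2).
\]
Equivalently, $p_{t/2}(z,y_\pm)=p_{t/2}(z,y)\exp(\pm X+O(\sqrt t))$. We insert this in the Chapman--Kolmogorov equation and discard the integral over the complement of $\exp_yU$. By Lemma~\ref{Lem:Cov}, the result is
\[
p_t(x,y_\pm)\geq(1-C\sqrt t)\,p_t(x,y)\,\E^{\mu_t}[e^{\pm X}].
\]
Multiplying these two inequalities and taking logarithms, we get
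\[
E_t(x,y_+)+E_t(x,y_-)-2E_t(x,y)\leq-ct .
\]
Therefore the second derivative of $E_t(x,\cdot)$ along the geodesic from $y_-$ to $y_+$ is at most $-ct/s^2=-ct^{-1/2}$ at some point $y'$. The theorem follows from \eqref{Eqn:Trace}. $\Box$

\medskip

\emph{Proof of Theorem~\ref{THM:Upper}.} We may assume $d\geq d_0$. The function $g$ has a single zero $a$, and $|a|=d/2$. We first prove that
\begin{equation}\label{Eqn:Growth}
g(\xi)\geq c\rho\,|\xi-a|^2\qquad\text{on }U .
\end{equation}
Let $\gamma$ be the unit speed minimal geodesic with $\gamma(0)=x$ and $\gamma(d)=y$. It remains minimal up to time $d+\rho$. Let $z=\exp_y\xi$. By compactness of $K_{\epsilon_0}$, we can choose $s_0=c\rho\leq\rho$ so that $f=\dist(z,\cdot)$ is smooth on $B(y,s_0)$, with $\|\Hess f\|\leq C$ there.

Let $\theta(s)$ be the angle between $\dot\gamma$ and $\nabla f$ at $\gamma(d+s)$, and put $\psi=1-\cos\theta$. Note that $\theta(0)$ is the angle between $\xi$ and $a$. Because $\nabla f$ lies in the kernel of $\Hess f$,
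\[
\psi'=-\Hess f(\dot\gamma,\dot\gamma)\geq-C\sin^2\theta\geq-2C\psi .
\]
Thus $\psi\geq c\psi(0)$ on $[0,s_0]$, and
\[
d+s_0\leq\dist(x,z)+f(\gamma(d+s_0))\leq\dist(x,z)+|\xi|+s_0-c\rho\,\psi(0).
\]
It follows that
\[
g(\xi)\geq\tfrac12\bigl(\dist(x,z)+|\xi|\bigr)^2-\tfrac12d^2\geq c\rho\,\psi(0).
\]
Also, $\dist(x,z)\geq\bigl|d-|\xi|\bigr|$ gives $g(\xi)\geq2(|\xi|-d/2)^2$. Since $|\xi-a|^2=(|\xi|-d/2)^2+d|\xi|\psi(0)$, we have proved \eqref{Eqn:Growth}.

Now write $u=\xi-a$, $G=g/t$, $q=Q(u)/t$, and $\kappa=2+t/\rho^2$. Letting $u\to0$ in \eqref{Eqn:Growth} shows that $Q(u)\geq c\rho|u|^2$. Therefore
\[
|u|^4\leq Ct\kappa\,G^2\quad\text{on }U,\qquad|u|^4\leq Ct\kappa\,q^2\quad\text{on }\R^n .
\]
Let $\mathcal V$ be the volume of the ellipsoid $\{q\leq1\}$. On the ellipsoid $\{q\leq\kappa^{-1/2}\}$ we have $|u|^4\leq Ct$, and so $G\leq C$ by \eqref{Eqn:OnePoint}. Hence $Z\geq c\kappa^{-n/4}\mathcal V$.

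The first inequality in \eqref{Eqn:OnePoint} holds on all of $U$ after increasing $C$, and it gives $q\leq C\kappa(1+G^2)$. Consequently,
\[
\int_Ue^{-G/2}\,d\xi\leq C\int_{\R^n}(1+q/\kappa)^{-n}\,du\leq C\kappa^{n/2}\mathcal V .
\]
We conclude that $\E^{\mu_t}[e^{G/2}]\leq C\kappa^{3n/4}$, so $\E^{\mu_t}G\leq C\log\kappa$ by Jensen's inequality. By \eqref{Eqn:Growth},
\[
\sigma^2\leq\E^{\mu_t}|u|^2\leq C\,\frac t\rho\log\kappa ,
\]
and \eqref{Eqn:Cov} completes the proof. $\Box$

\medskip

\emph{Proof of Corollary~\ref{Cor:Hausdorff}.} By Theorem~\ref{THM:Near}, every cut point is within $t^{3/4}$ of the set in question. Conversely, suppose that a point of this set has distance $\rho\geq\sqrt t$ from $\Cut(x)$. Then Theorem~\ref{THM:Upper} gives $\eta t^{-1/2}\leq C/\rho$. $\Box$

\subsection{Sub-Riemannian manifolds}

The proof of Theorem~\ref{THM:Point} used only \eqref{Eqn:Density}, part (i) of Lemma~\ref{Lem:Setup}, and the existence of two zeros or of a degenerate zero. It therefore applies in the setting of \cite{NS}, whose conventions we adopt in this subsection. In particular, $p_t$ is the heat kernel of a smooth sub-Laplacian with respect to a smooth volume. A geodesic is strongly normal if none of its non-trivial segments is abnormal.

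\begin{THM}\label{THM:SR}
Let $x\neq y$ be points of a complete sub-Riemannian manifold of dimension $n$ such that all minimal geodesics from $x$ to $y$ are strongly normal. Suppose that there is more than one such geodesic, or that one of them is conjugate. Then, for any smooth frame $Y_1,\dots,Y_n$ of the tangent bundle near $y$,
\[
\liminf_{t\da0}\ t^{3/2}\sum_{i=1}^nY_i^2\log p_t(x,y)>0 .
\]
\end{THM}

\emph{Proof.} Define $g$ as before, and let $\Gamma$ be its zero set. By \cite{BBN}, the set $\Gamma$ is compact, $E$ is smooth near $(x,z)$ and $(z,y)$ for each $z\in\Gamma$, and $\Hess g$ is degenerate at a midpoint exactly when the geodesic is conjugate. Distinct minimal geodesics have distinct midpoints, because each half is the only minimizer between its ends. So $g$ has two zeros or a degenerate zero.

Let $\xi_i(z)$ be the derivative of $E(z,\cdot)$ at $y$ in the direction $Y_i$. A point $z$ near $\Gamma$ is the image of the covector $-d_yE(z,\cdot)$ under the exponential map at $y$ (see \cite{ABB}). Hence $\xi=(\xi_1,\dots,\xi_n)$ has a smooth left inverse, and it is a coordinate system on a neighborhood of $\Gamma$. The cumulant formula of \cite[Sections 1.4 and 5]{NS} states that
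\[
Y_i^2\log p_t(x,y)=t^{-2}\Var^{m_t}(\xi_i)+O(t^{-1}).
\]
Here $m_t$ is a probability measure on a small compact neighborhood of $\Gamma$, with density proportional to $e^{-g/(2t)}$ times a fixed smooth positive function. The proof of Theorem~\ref{THM:Point}, with $2t$ in place of $t$, gives $\liminf_{t\da0}t^{-1/2}\sum_i\Var^{m_t}(\xi_i)>0$. $\Box$

\medskip

This includes all complete Riemannian manifolds. The hypothesis on abnormal geodesics cannot simply be dropped. On the product of the Heisenberg group with $\R$, take $x=(0,0)$ and $y=(0,1)$, so that $E(x,\cdot)$ is not smooth at $y$. The Heisenberg factor of $p_t$ is maximal at $0$, and the other factor is Gaussian. Thus the coordinate Hessian of $\log p_t(x,\cdot)$ at $y$ is non-positive for all $t$.

\section{Examples}

\subsection{The results}

We return to compact Riemannian manifolds. The following statements hold for all small $t$, with constants depending on the example.

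\begin{THM}\label{THM:Examples}
\begin{itemize}
\item[(a)] In each dimension $n\geq2$ there are $M$, $x$, and $y\in\Cut(x)$ such that $-\Lap E_t(x,y)\asymp t^{-1/2}$. Moreover, whenever $\sqrt t\leq\rho\leq c$, there is a point at distance $\rho$ from $\Cut(x)$ at which $-\Lap E_t(x,\cdot)\geq c/\rho$.
\item[(b)] In each dimension $n\geq3$ there are $M$, $x$, and points $y_t\in\Cut(x)$ such that $\|\Hess E_t(x,y_t)\|\leq Ct^{-2/(n+1)}$.
\item[(c)] In each dimension $n\geq2$ there are $M$, $x$, and points $y_t$ such that $\dist(y_t,\Cut(x))\geq ct\log(1/t)$ and $\|\Hess E_t(x,y_t)\|\geq c/t$.
\item[(d)] For each rational $\beta\in(\frac12,1)$ there are $M$, $x$, and $y\in\Cut(x)$ such that $-\Lap E_t(x,y)\asymp t^{-\beta}$.
\end{itemize}
\end{THM}

Part (a) shows that Theorem~\ref{THM:Point} is sharp, as the computation of Neel mentioned in the introduction suggests. It also shows that the bound in Corollary~\ref{Cor:Hausdorff} is attained. Parts (a) and (b) show that Theorem~\ref{THM:Uniform} is sharp for $k=n-1$. It is then sharp for every $k$, since taking the product of a $(k+1)$-dimensional example with a flat torus does not increase multiplicities. By (c), the logarithm in Theorem~\ref{THM:Upper} cannot be removed. By (d) and (H3), the interval $(0,\frac12)$ is the only gap in the range of exponents when all dimensions are allowed.

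\subsection{The construction}

We make the distance from $x$ agree, up to a constant, with the distance from a hypersurface in Euclidean space. Constructions of this kind go back at least to Weinstein \cite{Weinstein}; metrics with a prescribed phase are built in \cite{NS}.

Let $\Omega\subset\R^n$ be a smooth convex body which contains the unit ball and whose boundary $\Sigma$ touches the unit sphere. Let $N$ be the inward unit normal. In the coordinates $z=q+sN(q)$, with $q\in\Sigma$ and $-1<s<s_0$ for a small $s_0>0$, the Euclidean metric has the form $ds^2+G_s$. For $s<-\frac12$, we modify the metrics $G_s$ smoothly so that, near $s=-1$, they equal $(1+s)^2$ times a round metric of curvature one. We then close up the manifold with a point $x$ at $s=-1$.

The result is a smooth compact manifold $M$ in which the Euclidean $\frac12$-neighborhood of $\Omega$ is unchanged. We have $\dist(x,z)=1+s$ where $s$ is defined, and $\dist(x,z)=1+\dist(z,\Sigma)$ on $\Omega$. Indeed, these formulas define a $1$-Lipschitz function, vanishing at $x$, whose values are the lengths of paths from $x$.

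Let $y$ be close to $0$, and put
\[
L=\dist(y,\Sigma),\qquad F(q)=|q-y|^2-L^2,\qquad H(q)=\ip{N(q)}{y-q}.
\]
For $y=0$, the zeros of $g$ are the points where $\Sigma$ touches the unit sphere. Taking $\epsilon_0$ and $|y|$ small, we can confine $\exp_yU$ to a small neighborhood of these points. There $\xi=z-y$, and
\begin{align*}
g&=(1+s)^2+|q+sN-y|^2-\tfrac12(1+L)^2\\
&=2(s-s(q))^2+F+\tfrac12(H-L)(2-H-L),
\end{align*}
where $s(q)=(H(q)-1)/2$. By convexity, $L\leq H\leq|q-y|$, so $0\leq H-L\leq F/(2L)$. Since $H$ and $L$ are close to $1$, we obtain
\begin{equation}\label{Eqn:Model}
\tfrac12F(q)\leq g-2(s-s(q))^2\leq2F(q).
\end{equation}
In particular, $y\in\Cut(x)$ if and only if $F$ has at least two zeros or has a degenerate zero. Integrating in $s$, we find for $A\subset\Sigma$ that
\begin{equation}\label{Eqn:Marginal}
c\,\frac{\sqrt t}{Z}\int_{A\cap\{F<\epsilon_0/4\}}e^{-2F/t}\,dq\leq\mu_t(q\in A)\leq C\,\frac{\sqrt t}{Z}\int_Ae^{-F/(2t)}\,dq .
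\end{equation}
Let $V_t$ be the area of $\{F\leq t\}$, so that $Z\geq c\sqrt t\,V_t$. For any zero $q_0$ of $F$, we have
\begin{equation}\label{Eqn:VarBounds}
c\,V_t^{2/(n-1)}\leq\sigma^2\leq\frac C{V_t}\int_\Sigma\bigl(t+|q-q_0|^2\bigr)e^{-F/(2t)}\,dq .
\end{equation}
The lower bound holds because a ball of radius $r$ has $\mu_t$-mass at most $Cr^{n-1}/V_t$. The upper bound follows from \eqref{Eqn:Model}, because the distance from $z$ to $q_0+s(q_0)N(q_0)$ is at most $C|q-q_0|+|s-s(q)|$.

\subsection{The proofs}

\emph{Proof of Theorem~\ref{THM:Examples}.} Put $k=n-1$, and write points of $\R^n$ as pairs in $\R^k\times\R$. For $h=1$ or $2$, let $\Omega_h$ be the convex body
\[
\{(u,\zeta):-h\leq\zeta\leq1-\tfrac12|u|^2\}
\]
with its edge rounded off. The boundary of $\Omega_2$ touches the unit sphere only at $(0,1)$, and that of $\Omega_1$ touches it only at $(0,\pm1)$. For $q=(u,1-\frac12|u|^2)$ and $y=(v,w)$, we have
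\begin{equation}\label{Eqn:Parab}
|q-y|^2=(1-w)^2+|v|^2-2\ip uv+w|u|^2+\tfrac14|u|^4 .
\end{equation}
If $u_0$ is a critical point of this function and $q_0$ is the corresponding point of the paraboloid, then
\begin{equation}\label{Eqn:Parab2}
|q-y|^2-|q_0-y|^2=\tfrac14\bigl(|u|^2-|u_0|^2\bigr)^2+\bigl(w+\tfrac12|u_0|^2\bigr)|u-u_0|^2 .
\end{equation}
In each case below, $F$ is bounded below by a positive constant away from the points of contact.

\smallskip

(a) Use $\Omega_2$. For $y=0$ we have $F=\frac14|u|^4$, so $y\in\Cut(x)$ and $V_t\asymp t^{k/4}$. By \eqref{Eqn:VarBounds}, $\sigma^2\asymp t^{1/2}$, and \eqref{Eqn:Cov} gives the first claim.

By \eqref{Eqn:Parab2}, no point $(v,w)$ near $0$ with $w>0$ is a cut point. Thus $y=(0,\rho)$ is at distance exactly $\rho$ from $\Cut(x)$. For this point $F=\rho|u|^2+\frac14|u|^4$, and $V_t\geq c(t/\rho)^{k/2}$ when $\rho\geq\sqrt t$. Hence $\sigma^2\geq ct/\rho$, which gives the second claim.

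\smallskip

(b) Use $\Omega_1$. Choose $u_0\in\R^k$ of small length $\epsilon$, let $q_0=(u_0,1-\frac12\epsilon^2)$, and set
\[
y=(v,w)=q_0-\tau(u_0,1),\qquad\tau=\frac{2-\epsilon^2/2}{1+\sqrt{1+\epsilon^2}}=1-\tfrac12\epsilon^2+O(\epsilon^4).
\]
Then $y$ lies on the normal line at $q_0$, and it is equidistant from $q_0$ and the plane $\zeta=-1$. Moreover, $w+\frac12|u_0|^2=1-\tau\asymp\epsilon^2$. By \eqref{Eqn:Parab2}, $F$ has one zero on the paraboloid and one on the plane, so $y\in\Cut(x)$.

On the paraboloid, $F\geq c\epsilon^2|u-u_0|^2$ everywhere, and $F\leq C\epsilon^2|u-u_0|^2$ when $|u-u_0|\leq\epsilon$. On the plane, $F=|u-v|^2$. Now take $\epsilon=t^{1/(k+2)}$. Since $k\geq2$, we have $\sqrt t/\epsilon\leq\epsilon$, and so $V_t\geq c(\sqrt t/\epsilon)^k$. By \eqref{Eqn:VarBounds},
\[
\sigma^2\leq C\,\frac{(\sqrt t/\epsilon)^{k+2}+t^{k/2}}{(\sqrt t/\epsilon)^k}=C\Bigl(\frac t{\epsilon^2}+\epsilon^k\Bigr)=2Ct^{k/(k+2)} .
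\]
Thus $\|\Hess E_t(x,y)\|\leq Ct^{-2/(k+2)}=Ct^{-2/(n+1)}$.

\smallskip

(c) Use $\Omega_1$ and $y=(0,-w)$ with $0\leq w\leq\sqrt t$. Then $F=|u|^2$ on the plane, and $F=4w-w|u|^2+\frac14|u|^4$ on the paraboloid. By \eqref{Eqn:Marginal}, the ratio of the $\mu_t$-mass near $(0,1)$ to the $\mu_t$-mass near $(0,-1)$ lies between
\[
c\,e^{-8w/t}\,t^{-k/4}\qquad\text{and}\qquad C\,e^{-w/t}\,t^{-k/4}.
\]
This ratio is large for $w=0$ and small for $w=\sqrt t$. The $\nu_t$-masses of fixed neighborhoods of $(0,\pm1)$ are continuous in $w$, so they are equal for some $w$. For this $w$, both $\mu_t$-masses are close to $\frac12$. Hence $\sigma^2\geq c$, and the lower bound on the ratio forces $w\geq ct\log(1/t)$.

Finally, $y$ has distance $1-w$ from the plane and, by \eqref{Eqn:Parab}, distance at least $1$ from the paraboloid. For every point within $w/4$ of $y$, the corresponding function $F$ therefore has a single, non-degenerate zero. So $\dist(y,\Cut(x))\geq w/4$.

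\smallskip

(d) Write $1-\beta=i/l$ with positive integers $i$ and $l$, and take $k=4i$. Choose a smooth function $\varphi\geq0$ on the unit sphere with exactly two zeros, near which it is given in local coordinates by
\[
|u|^4\qquad\text{and}\qquad\sum_{j\leq2i}u_j^2+\sum_{j>2i}u_j^{2l},
\]
respectively. For small $\eta>0$, the hypersurface $\Sigma=\{(1+\eta\varphi(\omega))^{1/2}\omega:|\omega|=1\}$ is convex. For $y=0$ we have $F=\eta\varphi$, so $y\in\Cut(x)$. The two zeros contribute amounts of order $t^i$ and $t^{i+i/l}$ to the integrals in \eqref{Eqn:Marginal}. Thus the mass near the second zero is of order $t^{1-\beta}$, which gives $\sigma^2\geq ct^{1-\beta}$. Taking $q_0$ to be the first zero in \eqref{Eqn:VarBounds} gives $\sigma^2\leq C(t^{1/2}+t^{1-\beta})\leq Ct^{1-\beta}$. The claim follows from \eqref{Eqn:Cov}. $\Box$

\end{document}
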